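\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,url}
\usepackage{hyperref}

\title{Ages of cores over the random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Mod}{Mod}

\newcommand{\sA}{\mathbb A}
\newcommand{\sC}{\mathbb C}
\newcommand{\sD}{\mathbb D}
\newcommand{\sF}{\mathbb F}
\newcommand{\sG}{\mathbb G}
\newcommand{\sI}{\mathbb I}
\newcommand{\sJ}{\mathbb J}
\newcommand{\sR}{\mathbb R}
\newcommand{\sS}{\mathbb S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\maketitle

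\begin{abstract}
Every problem in NP is polynomial-time equivalent to the age of a model-complete core which is a first-order reduct of the random graph. Whether such a core is finitely bounded is undecidable.
\end{abstract}

\section{Introduction}

\subsection{Model-complete cores}
The \emph{constraint satisfaction problem} $\CSP(\sA)$ of a structure $\sA$ asks whether a given finite structure has a homomorphism to $\sA$. If $\sA$ is $\omega$-categorical, then it can be replaced in this problem by its \emph{model-complete core}~\cite{Cores}, in which every endomorphism agrees with an automorphism on each finite set. Interest in these cores stems largely from the following conjecture of Bodirsky and Pinsker (see~\cite{BPP}).

\begin{conjecture}\label{conj:BP}
If $\sA$ is a first-order reduct, in a finite signature, of a finitely bounded homogeneous structure, then $\CSP(\sA)$ is in \textup{P} or \textup{NP}-complete.
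\end{conjecture}

Mottet and Pinsker~\cite{MP} showed that the first-order reducts of finitely bounded homogeneous \emph{Ramsey} structures form a class which is closed under taking model-complete cores. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK} recently found a finitely bounded homogeneous structure with no precompact Ramsey expansion. Carnevale, Feller, Karl and Pinsker~\cite{CFKP} have since announced that the closure fails without the Ramsey assumption.

Even in the Ramsey case, the theorem of~\cite{MP} only presents the core as a \emph{reduct} of a finitely bounded structure. It says nothing about bounds for the core itself, although these determine whether its finite substructures can be recognised locally.

\begin{question}\label{quest:bounded}
Can one decide whether the model-complete core of a given first-order reduct of a fixed finitely bounded homogeneous Ramsey structure is finitely bounded?
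\end{question}

\subsection{Homomorphisms and embeddings}
The theory of cores has a parallel version for embeddings, in which the model-companion takes the place of the core. Both versions are treated in~\cite{MP}. The computational problem belonging to the second one is membership in $\Age(\sA)$, the class of finite structures which embed into $\sA$. For $\sA$ as in Conjecture~\ref{conj:BP} this problem lies in NP. It is the CSP of the expansion of $\sA$ by $\neq$ and by the complements of its relations, restricted to instances which specify every tuple.

\begin{question}\label{quest:embedding}
Does the dichotomy of Conjecture~\ref{conj:BP} hold for embeddings? Is the complexity of $\Age(\sA)$, like that of $\CSP(\sA)$, determined by the polymorphisms of $\sA$?
\end{question}

Dichotomy theorems are known to fail in several neighbouring settings. Feder and Vardi~\cite{FV} proved that monotone monadic SNP with inequality captures NP up to polynomial-time equivalence. Bodirsky and Grohe~\cite{BG} obtained coNP-intermediate CSPs from homogeneous digraphs which are not finitely bounded. Bodirsky, Bradley-Williams, Hrushovski and Spiess~\cite{BBHS} proved a non-dichotomy for stable $\omega$-categorical structures. In contrast, we stay inside the scope of Conjecture~\ref{conj:BP} and work over the random graph. The conjecture is a theorem there~\cite{Schaefer}, and there are only five reducts up to first-order interdefinability~\cite{Thomas}.

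\subsection{Results}
Let $\sR=(V;E,N)$ be the random graph, where $N$ holds for distinct non-adjacent vertices. We prove the following.

\begin{theorem}\label{thm:main}
Let $\sC$ be a first-order expansion of $\sR$ in a finite signature. Let $\cK$ be the class of those first-order reducts of $\sR$ in a finite signature which are primitively positively interdefinable with $\sC$. Then all members of $\cK$ are model-complete cores, and:
\begin{itemize}
\item For every problem $L$ in \textup{NP} there is $\sA\in\cK$ such that $\Age(\sA)$ and $L$ are equivalent under polynomial-time Turing reductions.
\item No algorithm decides, from the formulas defining a member of $\cK$, whether that member is finitely bounded.
\end{itemize}
\end{theorem}

The random graph is a reduct of the random ordered graph, which is finitely bounded, homogeneous, and Ramsey. Hence Question~\ref{quest:bounded} has a negative answer. If $\mathrm{P}\neq\mathrm{NP}$, then so do both parts of Question~\ref{quest:embedding}, by Ladner's theorem~\cite{Ladner}. Indeed, all members of $\cK$ have the same polymorphisms, and for $\sC=\sR$ they all have a CSP in P. Nevertheless their ages realise every polynomial-time degree in NP.

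The theorem falls short of deciding Conjecture~\ref{conj:BP}, which remains open. Our reductions depend on the input listing \emph{all} tuples of each relation, and they do not apply to homomorphisms.

The proof has two steps. We first define relations which are empty on graphs avoiding certain patterns, and which disclose the entire graph as soon as one such pattern occurs. We then use the edges that remain undisclosed as the existential witness of a sentence of Feder and Vardi. For undecidability we simulate a Turing machine, using inequalities to make its tape rigid. This device goes back to the work of Gaifman, Mairson, Sagiv and Vardi on Datalog~\cite{GMSV}. Related undecidability results for SNP and homogenizability are due to Rydval~\cite{Rydval}.

\section{Preliminaries}

Structures are denoted by $\sA,\sS,\ldots$ and their domains by $A,S,\ldots$. Signatures are finite and relational, and finite structures may be empty. Substructures are induced, and $\sS|_X$ is the substructure on $X\subseteq S$. A \emph{weak substructure} is obtained by deleting elements and tuples. We write $[n]$ for $\{1,\ldots,n\}$.

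A class of finite structures which is closed under isomorphisms and substructures is \emph{$n$-bounded} if it contains every finite structure all of whose substructures of size at most $n$ it contains. It is \emph{finitely bounded} if it is $n$-bounded for some $n$. A structure is finitely bounded if its age is.

We regard every graph as an $\{E,N\}$-structure. The random graph $\sR$ is homogeneous, has quantifier elimination, and embeds all finite graphs. We therefore assume that first-order reducts are given by quantifier-free formulas. If $\sA$ is such a reduct and $\sG$ is a finite graph, then $\sA[\sG]$ denotes the structure which these formulas define on $\sG$. For a class $\cG$ of finite graphs we set $\sA[\cG]:=\{\sA[\sG]\mid \sG\in\cG\}$. Thus $\Age(\sA)$ consists of all structures of the form $\sA[\sG]$.

A formula is \emph{primitive positive (pp)} if it is an existentially quantified conjunction of atomic formulas. Two structures on the same domain are \emph{pp-interdefinable} if the relations of each have pp-definitions in the other. Suppose that $E$ and $N$ are pp-definable in a first-order reduct $\sA$ of $\sR$. Then every endomorphism of $\sA$ is a self-embedding of $\sR$, and so agrees with an automorphism on each finite set. Hence $\sA$ is a model-complete core.

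A sentence of \emph{monotone monadic SNP with inequality} over a signature $\tau$ has the form
\[
\exists P_1,\ldots,P_m\;\bigwedge_{j}\forall \bar x\;\neg(\alpha_j\wedge\beta_j\wedge\varepsilon_j).
\]
Here the $P_i$ are unary predicates, $\alpha_j$ is a conjunction of atoms $R(\bar y)$ with $R\in\tau$, $\beta_j$ is a conjunction of possibly negated atoms $P_i(y)$, and $\varepsilon_j$ is a conjunction of inequalities. For brevity we call such a sentence $\Phi$ a \emph{colouring sentence}, and its conjuncts \emph{clauses}. An interpretation of $P_1,\ldots,P_m$ is a \emph{colouring}, and it is \emph{valid} if it satisfies all clauses. Validity is preserved under restriction to weak substructures. The class of finite models of $\Phi$ is denoted by $\Mod(\Phi)$.

\begin{theorem}[Feder and Vardi~\cite{FV}]\label{thm:FV}
Every problem in \textup{NP} is polynomial-time equivalent to $\Mod(\Phi)$ for some colouring sentence $\Phi$.
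\end{theorem}

\section{The Proof}

Throughout, $\sC$ and $\cK$ are as in Theorem~\ref{thm:main}.

\subsection{Disclosing the graph}

\begin{lemma}\label{lem:disclose}
Let $\sD$ be a first-order reduct of $\sR$ whose relations are defined by conjunctions of $E$-atoms and $N$-atoms. Let $\cF$ be a non-empty finite set of finite graphs with at least two vertices each, and let $\cG$ be the class of finite graphs which embed no member of $\cF$. Then one can compute $\sA\in\cK$ such that:
\begin{itemize}
\item $\Age(\sA)$ and $\sD[\cG]$ are polynomial-time equivalent;
\item $\Age(\sA)$ is finitely bounded if and only if $\sD[\cG]$ is.
\end{itemize}
\end{lemma}
\begin{proof}
For $\sF\in\cF$, let $\delta_\sF(\bar x)$ be the conjunction of $E$-atoms and $N$-atoms which describes a fixed enumeration of $\sF$. Let $\sA$ be the expansion of $\sD$ by the relations
\[
R_\sF(\bar x,\bar y)\;:\Longleftrightarrow\;\delta_\sF(\bar x)\wedge R(\bar y),
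\]
where $\sF\in\cF$ and $R$ ranges over the relations of $\sC$. All relations of $\sA$ are pp-definable in $\sC$. Conversely, $\exists\bar x\,R_\sF(\bar x,\bar y)$ defines $R$. Hence $\sA\in\cK$.

Call a finite structure in the signature of $\sA$ \emph{silent} if all of the new relations are empty in it. Then $\sA[\sG]$ is silent if and only if $\sG\in\cG$. Indeed, a copy of $\sF$ in $\sG$ contains an edge or a non-edge, and so it yields a tuple in $E_\sF$ or $N_\sF$. Consequently, a silent structure belongs to $\Age(\sA)$ if and only if its reduct to the signature of $\sD$ belongs to $\sD[\cG]$.

Let $r\geq 2$ be the maximal arity of $\sA$. We claim that a structure $\sS$ which is not silent belongs to $\Age(\sA)$ as soon as all of its substructures of size at most $2r$ do. Pick a tuple $(\bar a,\bar b)$ in some relation $R_\sF$ of $\sS$, and let $T$ be the set of its entries. For every $X\subseteq S$ of size at most $r$ there is a graph $\sG_X$ with $\sS|_{T\cup X}=\sA[\sG_X]$. The formula $\delta_\sF(\bar a)$ holds in $\sG_X$. Hence the edges of $\sG_X$ are precisely the pairs $(y,z)$ from $T\cup X$ for which $E_\sF(\bar a,y,z)$ holds in $\sS$. It follows that the $\sG_X$ are induced subgraphs of a single graph $\sG$ on $S$. Every tuple of length at most $r$ lies in one of them, so $\sS=\sA[\sG]$, which proves the claim.

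By the claim, inputs which are not silent can be decided in polynomial time. Together with the description of the silent members of $\Age(\sA)$, this gives the first item. For the second, note that substructures of silent structures are silent. So if $\Age(\sA)$ is $n$-bounded, then so is $\sD[\cG]$. If $\sD[\cG]$ is $n$-bounded, then $\Age(\sA)$ is $\max(n,2r)$-bounded.
\end{proof}

\subsection{Frames}
Fix a colouring sentence $\Phi$ over $\tau$, with existential predicates $P_1,\ldots,P_m$. We shall represent an element of a $\tau$-structure by $m+1$ vertices, and a tuple in one of its relations by a clique attached to these vertices.

A \emph{shape} is either a special symbol $\ast$ of \emph{width} $1$, or a pair $(R,\pi)$ of width $j$, where $R\in\tau$ has arity $k$ and $\pi\colon[k]\to[j]$ is surjective. For each $R$ we keep only one map $\pi$ per partition of $[k]$. Fix a bijection $d$ from the set of triples
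\[
(\theta,a,i),\qquad \theta\text{ a shape},\quad 1\leq a\leq\text{width of }\theta,\quad 0\leq i\leq m,
\]
onto an interval $[p]$, and set $q:=p+3$.

\begin{definition}\label{def:frame}
Let $\theta$ be a shape of width $j$. A \emph{$\theta$-frame} in a graph is a tuple
\[
(c_1,\ldots,c_q,\;u_1,\ldots,u_j),\qquad u_a=(u_{a,0},\ldots,u_{a,m}),
\]
of distinct vertices such that $\{c_1,\ldots,c_q\}$ is a clique, and $u_{a,i}$ is adjacent to $c_t$ if and only if $t\leq d(\theta,a,i)$. The clique is the \emph{base} of the frame, and the tuples $u_1,\ldots,u_j$ are its \emph{blocks}.
\end{definition}

The definition prescribes every pair of vertices of the frame which meets the base, and no other pair. These prescriptions already force the vertices to be distinct. Thus the $\theta$-frames are defined by a conjunction of $E$-atoms and $N$-atoms. Let $\sD$ be the reduct of $\sR$ which has this relation for every shape $\theta$, and let $\ell$ be its maximal arity. We refer to the tuples in the relations of any structure in the signature of $\sD$ as its \emph{listed frames}.

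\begin{definition}\label{def:tidy}
A graph is \emph{tidy} if any two frames in it, not necessarily distinct, satisfy the following.
\begin{enumerate}
\item Their bases are equal or disjoint, and neither base contains a vertex of a block of the other frame.
\item If their bases are equal, then they have the same shape and the same sequence of blocks.
\item Any two of their blocks are equal as tuples or have no vertex in common.
\end{enumerate}
A finite structure $\sS$ is \emph{locally tidy} if each of its substructures of size at most $2\ell$ equals $\sD[\sG]$ for some tidy graph $\sG$.
\end{definition}

If $\sS$ is locally tidy, then its listed frames satisfy (1)--(3). We then define a $\tau$-structure $\sI(\sS)$ as follows. Its elements are the blocks of listed frames. It contains the tuple $(u_{\pi(1)},\ldots,u_{\pi(k)})$ in the relation $R$ whenever a listed $(R,\pi)$-frame has the blocks $u_1,\ldots,u_j$. A tidy graph $\sG$ \emph{induces} a colouring of $\sI(\sD[\sG])$, in which a block $(v_0,\ldots,v_m)$ lies in $P_i$ if and only if $v_0$ and $v_i$ are adjacent.

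Let $\cG_\Phi$ be the class of finite tidy graphs whose induced colouring is valid. The frames of an induced subgraph are exactly the frames of the whole graph which it contains. Moreover, a failure of tidiness or of a clause is witnessed by boundedly many frames. Hence $\cG_\Phi$ is defined by a finite set $\cF$ of forbidden induced subgraphs, computable from $\Phi$. Each member of $\cF$ contains a frame, and so has at least two vertices. The set $\cF$ is non-empty, since duplicating a block vertex of a frame violates (2).

The next observation will rule out unintended frames.

\begin{lemma}\label{lem:cliques}
Suppose that a graph has a family of disjoint cliques of size $q$ with no edges between them. Suppose further that the remaining vertices induce a triangle-free graph, and that each of them has at most $p$ neighbours in each clique of the family. Then every clique of size $q$ belongs to the family.
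\end{lemma}
\begin{proof}
Any clique meets at most one member of the family. If it contains one of the remaining vertices, then it contains at most two of them, and at most $p$ further vertices. Its size is then at most $p+2<q$.
\end{proof}

\begin{lemma}\label{lem:rebuild}
Let $\sS$ be locally tidy. Then every colouring of $\sI(\sS)$ is induced by a tidy graph $\sG$ with $\sD[\sG]=\sS$. In particular, a finite structure $\sS$ belongs to $\sD[\cG_\Phi]$ if and only if it is locally tidy and $\sI(\sS)\models\Phi$.
\end{lemma}
\begin{proof}
Let $\sG$ be the graph on $S$ which has all edges prescribed by listed frames, the edge $v_0v_i$ for each block $(v_0,\ldots,v_m)$ in $P_i$, and no other edges.

Consider a listed frame with base $K$, and let $U$ be the set of vertices of its blocks. By local tidiness, $\sS|_{K\cup U}=\sD[\sG']$ for some graph $\sG'$. By (1), all edges of $\sG$ which meet $K$ come from listed frames with base $K$. By (2), these frames have the vertex set $K\cup U$, so they are frames of $\sG'$. Each of them prescribes all pairs in $K\cup U$ which meet $K$. Therefore $\sG$ and $\sG'$ agree on these pairs, and in $\sG$ the vertices of $K$ have no neighbours outside $K\cup U$. In particular, every listed frame is a frame of $\sG$.

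By (3), the vertices outside the bases of listed frames induce a disjoint union of stars and isolated vertices. So Lemma~\ref{lem:cliques} applies, and the base of any frame $f$ of $\sG$ is the base $K$ of a listed frame. Each block vertex of $f$ has a neighbour in $K$, and hence belongs to the corresponding set $U$. Since $\sG$ and $\sG'$ agree on the relevant pairs, $f$ is a frame of $\sG'$, and is therefore listed.

Thus $\sD[\sG]=\sS$, and $\sG$ is tidy. By (1) and (3), it induces the given colouring. The last statement of the lemma follows immediately.
\end{proof}

\begin{lemma}\label{lem:encode}
From a finite $\tau$-structure $\sJ$ one can compute in polynomial time a locally tidy structure $\sS_\sJ$ such that $\sI(\sS_\sJ)$ is isomorphic to $\sJ$.
\end{lemma}
\begin{proof}
For each element of $\sJ$ take a block of $m+1$ new vertices, and attach a new base to it so as to form a $\ast$-frame. Each tuple in a relation $R$ of $\sJ$ can be written uniquely as $(x_{\pi(1)},\ldots,x_{\pi(k)})$, where $(R,\pi)$ is a shape and $x_1,\ldots,x_j$ are distinct. For each such tuple, attach a new base to the blocks of $x_1,\ldots,x_j$ so as to form an $(R,\pi)$-frame. Call the resulting graph $\sG$, and set $\sS_\sJ:=\sD[\sG]$.

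By Lemma~\ref{lem:cliques}, every frame $f$ of $\sG$ has one of the constructed bases $K$. Each block vertex of $f$ has a neighbour in $K$, so it is one of the vertices to which $K$ was attached. Since $d$ is injective, the number of its neighbours in $K$ determines both the shape of $f$ and the position of the vertex in $f$. Hence $f$ has the same shape and the same blocks as the constructed frame with base $K$. It follows that $\sG$ is tidy and that $\sI(\sS_\sJ)$ is isomorphic to $\sJ$.
\end{proof}

\begin{lemma}\label{lem:transfer}
The classes $\sD[\cG_\Phi]$ and $\Mod(\Phi)$ are polynomial-time equivalent, and one of them is finitely bounded if and only if the other is.
\end{lemma}
\begin{proof}
Local tidiness can be tested, and $\sI(\sS)$ computed, in polynomial time. So the equivalence follows from Lemmas~\ref{lem:rebuild} and~\ref{lem:encode}.

Suppose that $\sD[\cG_\Phi]$ is $n$-bounded, and that all substructures of $\sJ$ of size at most $n$ satisfy $\Phi$. Let $X$ be a set of at most $n$ elements of $\sS_\sJ$. Then $\sS_\sJ|_X$ is locally tidy, and $\sI(\sS_\sJ|_X)$ is isomorphic to a weak substructure of $\sJ$ of size at most $n$. Hence $\sS_\sJ|_X\in\sD[\cG_\Phi]$. It follows that $\sS_\sJ\in\sD[\cG_\Phi]$, and so $\sJ\models\Phi$.

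Conversely, suppose that $\Mod(\Phi)$ is $n$-bounded. Let $s$ bound the total number of elements and tuples of a $\tau$-structure of size at most $n$, and set $n':=\ell\cdot\max(s,2)$. Assume that all substructures of $\sS$ of size at most $n'$ belong to $\sD[\cG_\Phi]$. Then $\sS$ is locally tidy. Let $\sJ$ be a substructure of $\sI(\sS)$ of size at most $n$. Choose a listed frame for each of its elements and tuples, and let $X$ be the union of these frames. Then $|X|\leq n'$, and $\sJ$ is a weak substructure of $\sI(\sS|_X)$, so $\sJ\models\Phi$. Hence $\sI(\sS)\models\Phi$, and $\sS\in\sD[\cG_\Phi]$ by Lemma~\ref{lem:rebuild}.
\end{proof}

\subsection{From computations to bounds}

\begin{lemma}\label{lem:halting}
From a Turing machine $M$ one can compute a colouring sentence $\Phi_M$ such that $\Mod(\Phi_M)$ is finitely bounded if and only if $M$ does not halt on the empty input.
\end{lemma}
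\begin{proof}
We may assume that $M$ is deterministic, has a one-way infinite tape whose left end it never leaves, and does not start in a halting state. Let $\Sigma$ consist of a separator $\#$ and all possible contents of a cell, where the content includes the state if the head is on that cell. Let $b\in\Sigma$ be the blank, and let $s\in\Sigma$ be the initial content of the first cell. Call a letter \emph{halting} if it includes a halting state.

Define $f\colon\Sigma^3\to\Sigma$ by $f(a,\#,c):=\#$, and otherwise as the next content of the middle cell, treating a neighbouring $\#$ as a cell without the head. For $n\geq 2$ define an infinite word $w^n$ by
\[
w^n_1\cdots w^n_{n+1}:=\#\,s\,b^{n-2}\,\#,\qquad
w^n_{i+1}:=f(w^n_{i-n},w^n_{i-n+1},w^n_{i-n+2})\quad (i\geq n+1).
\]
This word lists the successive configurations of $M$ on $n-1$ cells. If the head leaves these cells, then it disappears. So if $M$ halts, then $w^n$ contains a halting letter for all large $n$, and otherwise no $w^n$ contains one.

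The signature of $\Phi_M$ has binary symbols $S,W$, a unary symbol $Z$, and a unary symbol $Q_a$ for each $a\in\Sigma$. Its \emph{first-order clauses} state that $Z$ has at most one element, that the sets $Q_a$ are disjoint, and that each element has at most one $S$-successor and at most one $W$-predecessor. It has two existential predicates $P_1,P_2$, which are subject to the rules
\begin{align*}
Z(x)\wedge Q_\#(x)\wedge S(x,y)\wedge Q_s(y)&\;\to\; P_1(y),\\
P_1(x)\wedge S(x,y)\wedge Q_b(y)&\;\to\; P_1(y),\\
P_1(x)\wedge S(x,y)\wedge Q_\#(y)\wedge Z(z)\wedge W(z,y)&\;\to\; P_2(y),
\end{align*}
and, for all $a,a',a''\in\Sigma$, to the rule
\begin{multline*}
P_2(x)\wedge S(x,y)\wedge W(x',x)\wedge W(y',y)\wedge S(x',y')\wedge S(y',z')\\
\wedge\; Q_a(x')\wedge Q_{a'}(y')\wedge Q_{a''}(z')\wedge Q_{f(a,a',a'')}(y)\;\to\; P_2(y).
\end{multline*}
Finally, $\Phi_M$ forbids $P_2(y)\wedge Q_h(y)$ for every halting letter $h$. All of these conditions are clauses of the permitted form.

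Consider a structure which satisfies the first-order clauses, and let $P_1,P_2$ be the least sets closed under the rules. Let $x_1$ be the element of $Z$, and let $x_{i+1}$ be the $S$-successor of $x_i$, as far as these exist. Induction along the rules shows the following.
\begin{itemize}
\item Each element of $P_1$ is of the form $x_j$ with $j\geq 2$, where $x_1,\ldots,x_j$ carry the letters $\#\,s\,b^{j-2}$.
\item Each element of $P_2$ is of the form $x_i$ with $i\geq n+1$ for some $n\geq2$, where $x_1,\ldots,x_i$ carry the letters $w^n_1,\ldots,w^n_i$ and $W(x_{i-n},x_i)$ holds.
\end{itemize}
To verify the step for the last rule, let $x=x_i$. The first-order clauses force $x'=x_{i-n}$, $y'=x_{i-n+1}$, $z'=x_{i-n+2}$, and $y=x_{i+1}$. Hence $y$ carries the letter $w^n_{i+1}$, and $W(x_{i+1-n},x_{i+1})$ holds.

If $M$ does not halt, then this colouring is always valid. So $\Mod(\Phi_M)$ is defined by the first-order clauses alone, and is finitely bounded.

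If $M$ halts, then for large $n$ let $t$ be the position of the first halting letter of $w^n$. Let $\sJ_n$ be the structure on $[t]$ in which $Z=\{1\}$, the element $i$ carries the letter $w^n_i$, and $S$ and $W$ consist of the pairs $(i,i+1)$ and $(i,i+n)$, respectively. The rules force $t\in P_2$, so $\sJ_n\not\models\Phi_M$. On the other hand, $P_2$ can be non-empty in the least colouring of a substructure of $\sJ_n$ only if that substructure contains $1,\ldots,n+1$. Thus all substructures of size at most $n$ satisfy $\Phi_M$, and $\Mod(\Phi_M)$ is not $n$-bounded. As $n$ can be arbitrarily large, it is not finitely bounded.
\end{proof}

\subsection{Summary of the proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relations $E$ and $N$ are pp-definable in every member of $\cK$, so all members are model-complete cores. Given a colouring sentence $\Phi$, apply Lemma~\ref{lem:disclose} to the reduct $\sD$ of frames and the class $\cG_\Phi$. This computes a structure $\sA_\Phi\in\cK$. By Lemmas~\ref{lem:disclose} and~\ref{lem:transfer}, $\Age(\sA_\Phi)$ is polynomial-time equivalent to $\Mod(\Phi)$, and it is finitely bounded precisely when $\Mod(\Phi)$ is. The first item now follows from Theorem~\ref{thm:FV}. The second follows from Lemma~\ref{lem:halting} and the undecidability of the halting problem.
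\end{proof}

\end{document}
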